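\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\title[Integral cycles and arbitrary quadrics]{RATIONALITY OF INTEGRAL CYCLES OVER FUNCTION FIELDS OF ARBITRARY QUADRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lemme}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\begin{abstract}
Let $Q$ be a smooth projective quadric over a field $F$ of characteristic $\neq 2$. We prove that an integral cycle class of codimension $m$ on a smooth variety is defined over $F$ as soon as it is defined over $F(Q)$, provided that $\dim Q\geq 8m-5$. The theorems of Vishik and Fino require the first Witt index of $Q$ to exceed $1$; here $Q$ is arbitrary. We show that the constant $8$ cannot be replaced by a number smaller than $4$. When the first Witt index exceeds $1$, we remove the exponent $2$ element from Fino's theorem.
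\end{abstract}

\maketitle

Let $Y$ be a smooth variety over a field $F$, and let $Q$ be a smooth projective quadric of dimension $n$ over $F$. Take a cycle class of codimension $m$ on $Y$ over an algebraic closure, and suppose that it is defined over $F(Q)$. Is it defined over $F$? For Chow groups modulo $2$ and $m<n/2$, Alexander Vishik showed in \cite{GPQ} that it is, in characteristic $0$. He treated integral classes in \cite[Theorem 3.1]{RIC}, under the further hypothesis that the first Witt index $i_1$ of $Q$ exceeds $1$. Rapha\"el Fino \cite[Theorem 3.1]{ARIC} extended this to characteristic $\neq2$: if $m<[n/2]$ and $i_1>1$, the class is defined over $F$ up to an element of exponent $2$.

The hypothesis $i_1>1$ excludes generic quadrics. The integral theorem of Karpenko and Merkurjev \cite{KM}, which concerns splitting varieties of symbols, does not cover them either. For arbitrary quadrics, the only results we know of are for $m\leq4$. They follow from Karpenko's theorems on torsion in the Chow groups of quadrics \cite{Ka90,Ka95}, and in those codimensions they are slightly better than ours.

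In this note, we give a positive answer for \emph{every} quadric and \emph{every} codimension, under a linear bound on $n$ (Theorem~\ref{main}). The bound is
\[n>8m-6\alpha(m),\]
where $\alpha(m)$ is the sum of the binary digits of $m$. The characteristic is only assumed to be $\neq 2$, and no torsion element appears in the conclusion. For $i_1>1$, the same theorem removes the exponent $2$ element from Fino's result and slightly enlarges its range.

The loss with respect to the bound $n>2m$ is unavoidable: for every $m$, we give a counterexample with $n>4m-10\sqrt m$ (Theorem~\ref{lower}). Thus the optimal bound for arbitrary quadrics grows linearly, with a constant between $4$ and $8$. We have not determined this constant.

The new ingredient in the proof of the main theorem is the Adams operation $\psi^2$, which gives a divisibility by about $2^{n/2}$ in $K$-theory. The Landweber--Novikov operations then isolate the cycle we are interested in.

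\tableofcontents

\section{Preliminaries: operations in algebraic cobordism}

Schemes are separated and of finite type over a field, and varieties are integral. We set $\Lambda:=\Z_{(2)}$. We write $CH$ for the integral Chow ring, and $CH_\Lambda$, $CH_\Q$ for its tensor products with $\Lambda$, $\Q$. The component of codimension $m$ of a cycle $c$ is $[c]_m$. The $2$-adic valuation is denoted by $v$, so that $v(m!)=m-\alpha(m)$. In Sections 1 and 2, the field $F$ is perfect of characteristic $\neq2$.

\medskip

We need Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO}: for any $F$-variety $X$ and any closed subset $Z\neq X$, there is a projective surjective generically finite morphism $X'\to X$ of odd degree, such that $X'$ is a smooth quasi-projective variety and the preimage of $Z$ is the support of a divisor with strict normal crossings.

For a smooth $F$-scheme $X$, set $A^d(X):=MGL^{2d,d}(X)\otimes\Lambda$. This is an oriented cohomology theory: it has projective push-forwards, Chern classes and a projective bundle formula, see \cite{Pa09}. Restriction to an open subscheme is surjective, and for a smooth divisor $D\subset X$ the sequence
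\begin{equation}\label{loc}
A^{d-1}(D)\longrightarrow A^d(X)\longrightarrow A^d(X\setminus D)\longrightarrow 0
\end{equation}
is exact. The value of $A^*$ on any field extension of $F$ is $\mathbb{L}\otimes\Lambda$, where $\mathbb{L}$ is the Lazard ring \cite[Proposition 8.2]{Ho}. There are morphisms of oriented theories
\[\mu:A^*\to CH^*_\Lambda\qquad\text{and}\qquad\kappa:A^*\to K_0\otimes\Lambda,\]
with $\kappa(c_1(L))=1-[L^{-1}]$ for a line bundle $L$. By Gabber's theorem, $\mu$ is surjective.

\medskip

Let $\gamma(t)=t+\gamma_1t^2+\gamma_2t^3+\cdots$ be a power series over a $\Lambda$-algebra $B$. By the universality of $MGL$ \cite{PPR}, there are unique stable multiplicative operations
\[L_\gamma:A^*\to A^*\otimes B\qquad\text{and}\qquad S_\gamma=\mu\circ L_\gamma:A^*\to CH^*\otimes B\]
sending $c_1(L)$ to $\gamma(c_1(L))$. We extend them $B$-linearly. The operation $L_\gamma$ is a sum of Landweber--Novikov operations multiplied by monomials in the $\gamma_i$. If $\gamma_i$ is given the weight $i$, the coefficient of a monomial of weight $j$ raises the degree by $j$. Hence, if $\gamma'(t)=\gamma(ct)/c$ and $u\in A^d(X)$, then
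\begin{equation}\label{scale}
[S_{\gamma'}(u)]_m=c^{m-d}\,[S_\gamma(u)]_m.
\end{equation}
By uniqueness, for any two series $\gamma$ and $\gamma'$ one has
\begin{equation}\label{comp}
S_{\gamma'}\circ L_\gamma=S_{\gamma\circ\gamma'}\qquad\text{and}\qquad \ch\circ\,\kappa=S_{1-\exp(-t)},
\end{equation}
where $\ch$ is the Chern character. For a projective morphism $f$ with virtual tangent bundle $T_f$, the Riemann--Roch formula \cite{Pa04} reads
\begin{equation}\label{RR}
L_\gamma(f_*u)=f_*\bigl(L_\gamma(u)\cdot\td_\gamma(T_f)\bigr),
\end{equation}
and likewise for $S_\gamma$. Here $\td_\gamma$ is the multiplicative class given by the series $t/\gamma(t)$.

\medskip

From now on, an \emph{operation} is any natural transformation between contravariant functors from smooth $F$-schemes to sets. It need not be additive.

The next lemma disposes of torsion. In characteristic $0$ it is a consequence of Vishik's theory of operations. We adapt his method (see \cite[\S3]{SUO}), using alterations instead of resolution of singularities.

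\begin{lemme}\label{torsion}
\textit{An operation $\Theta:A^{d_1}\times\cdots\times A^{d_l}\to CH^m_\Lambda$ whose values are all torsion is zero.}
\end{lemme}

\begin{proof}
We use induction on $m$, for all $l$ and $d_1,\dots,d_l$ at once. The case $m\leq0$ is clear, so let $m>0$. Set $\mathbf A:=\prod A^{d_k}$ and $\mathbf A':=\prod A^{d_k-1}$.

First let $X$ be smooth and quasi-projective, $w\in\mathbf A(X)$, $u\in\mathbf A'(X)$, and let $L$ be a line bundle on $X$. We claim that
\begin{equation}\label{line}
\Theta(w+c_1(L)u)=\Theta(w).
\end{equation}
Indeed, $L$ is the pull-back of $\OO(1,-1)$ along a morphism $X\to\PP^a\times\PP^a$. On $X\times\PP^a\times\PP^a$, write
\[\Theta\bigl(w+c_1(\OO(1,-1))u\bigr)=\sum_{i,j}\Theta_{ij}(w,u)\,h_1^ih_2^j,\]
where $h_1,h_2$ are the hyperplane classes. Each $\Theta_{ij}$ is an operation $\mathbf A\times\mathbf A'\to CH_\Lambda^{m-i-j}$ with torsion values, so it vanishes for $i+j>0$. Restriction to a rational point of $\PP^a\times\PP^a$ gives $\Theta_{00}(w,u)=\Theta(w)$. This proves \eqref{line}.

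Next let $i:D\hookrightarrow X$ be a smooth divisor and $u\in\mathbf A'(D)$. We claim that
\begin{equation}\label{divisor}
\Theta(w+i_*u)=\Theta(w).
\end{equation}
Let $M$ be the blow-up of $X\times\mathbb A^1$ along $D\times0$, and let $\tilde\imath:D\times\mathbb A^1\hookrightarrow M$ be the strict transform. We keep the letters $w,u$ for their pull-backs. The class $\xi:=\Theta(w+\tilde\imath_*u)-\Theta(w)$ on $M$ vanishes outside $D\times\mathbb A^1$, so $\xi=\tilde\imath_*(\beta\times\mathbb A^1)$ for some $\beta\in CH_\Lambda^{m-1}(D)$. The exceptional divisor $E$ is a $\PP^1$-bundle over $D$, and it meets $D\times\mathbb A^1$ transversally along a section $s$. Thus $\xi|_E=s_*\beta$. On the other hand $(\tilde\imath_*u)|_E=c_1(\OO(s(D)))u$, so $\xi|_E=0$ by \eqref{line}. Since $s_*$ is injective, $\beta=0$ and $\xi=0$. Restriction to $X\times1$ gives \eqref{divisor}.

Finally let $X$ be any smooth variety and $w\in\mathbf A(X)$. There is $w_0\in\mathbf A(\operatorname{Spec}F)$ such that $w-w_0$ vanishes on a dense open subset. Apply Gabber's theorem to its complement. We get $f:X'\to X$ of odd degree such that $f^*w-w_0$ vanishes outside a union of smooth divisors $i_k:D_k\hookrightarrow X'$. Using \eqref{loc} and the surjectivity of restriction to open subschemes, one divisor at a time, we write $f^*w=w_0+\sum_k i_{k*}u_k$. By \eqref{divisor}, $f^*\Theta(w)$ is the pull-back of $\Theta(w_0)\in CH^m_\Lambda(\operatorname{Spec}F)=0$. As $f^*$ is injective on $CH_\Lambda$, we have $\Theta(w)=0$.
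\end{proof}

For a finite sequence $R=(r_1,r_2,\dots)$ of nonnegative integers, set $|R|:=\sum r_k(2^k-1)$ and $b^R:=\prod b_k^{r_k}$. Define operations $s_R:A^d\to CH_\Lambda^{d+|R|}$ by
\[S_{t+b_1t^2+b_2t^4+b_3t^8+\cdots}=\sum_R b^R\,s_R.\]
We write $s^k$ for $s_{(k,0,\dots)}$. Modulo $2$, this is the $k$th Steenrod operation composed with $\mu$. The following lemma is our substitute for Vishik's symmetric operations \cite{SO}.

\begin{lemme}\label{half}
\textit{If $\sum r_k>d$, there is an operation $\phi:A^d\to CH_\Lambda^{d+|R|}$ such that $s_R=2\phi$ on $A^d$.}
\end{lemme}

\begin{proof}
The element $Sq(R)$ of the Milnor basis of the topological Steenrod algebra acts on $\F_2[z_1,\dots,z_l]$ as the coefficient of $b^R$ in the substitution $z_i\mapsto z_i+\sum b_kz_i^{2^k}$. It is a sum of admissible monomials $Sq^{i_1}\cdots Sq^{i_j}$ of excess $i_1-i_2-\cdots-i_j\geq\sum r_k$, see \cite{Kr}. Let $P$ be the corresponding sum of motivic operations $P^{i_1}\cdots P^{i_j}$, where $P^i=Sq^{2i}$. The group $H^{2*,*}(MGL,\Z/2)$ consists of the polynomials in Chern classes multiplied by the Thom class. Its elements are therefore determined by their values on the products $z_1\cdots z_l$ of hyperplane classes on products of projective spaces. Hence $s_R\equiv P\circ\mu\pmod 2$ in this group.

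The functor $A^d$ is represented by a motivic space $\mathcal K$ with a universal class $\iota$. On any motivic space, $H^{2a,a}$ is zero for $a<0$, and $P^i$ vanishes on $H^{2a,a}$ for $i>a$ \cite[Lemma 9.9]{Vo}. Therefore $P(\mu(\iota))=0$. By the coefficient exact sequence, $s_R(\iota)=2\phi$ for a class $\phi$ in the motivic cohomology of $\mathcal K$ with coefficients in $\Lambda$. Pulling back $\phi$ defines the required operation.
\end{proof}

\begin{defi}
An operation with values in $CH^m_\Q$ is \emph{integral} if it lifts to an operation with values in $CH^m_\Lambda$. An operation with values in $CH^m_\Lambda$ or $CH^m_\Q$ is \emph{even} if, with values taken in $CH^m_\Q$, it is twice an integral operation.
\end{defi}

Both properties are preserved by precomposition with any operation.

\section{Preliminaries: Adams operations and quadrics}

Let $in:Q\hookrightarrow\PP^{n+1}$ be a smooth quadric of dimension $n\geq1$ over $F$. We also write $in$ for its product with the identity of a smooth scheme $Y$. Set $H:=c_1(\OO(1))\in A^1(\PP^{n+1})$.

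Consider the series
\begin{equation}\label{e}
e(t):=\frac{1-\exp(-2t)}2\in\Lambda[[t]],\qquad e(t)\equiv\sum_{i\geq0}t^{2^i}\pmod 2.
\end{equation}
Both assertions hold because the coefficient of $t^k$ has valuation $\alpha(k)-1$. This is the source of Adams's integrality theorem for the Chern character \cite{Ad}, studied for Chow groups by Haution \cite{Ha}. For an element $p=\sum_{a=0}^{n+1}p_aH^a$ of $A^*(\PP^{n+1}\times Y)$, with $p_a\in A^*(Y)$, we set
\[\rho_m(p):=\sum_{a=0}^{n+1}[S_e(p_a)]_m\in CH^m_\Lambda(Y).\]

\begin{prop}\label{adams}
\textit{Let $m,j\geq0$ and assume that $n>2(j+m+v(m!))$. Then the operation
\[A^{m+j}(Q\times Y)\longrightarrow CH^m_\Lambda(Y),\qquad z\longmapsto\rho_m(in_*z),\]
is even.}
\end{prop}

\begin{proof}
Write $in_*z=\sum p_aH^a$, so that $p_a\in A^{m+j+1-a}(Y)$. By \eqref{scale} and \eqref{comp},
\begin{equation}\label{rho}
\sum_a2^a\,[\ch\kappa(p_a)]_m=2^{j+1}\rho_m(in_*z)\qquad\text{in }CH_\Q^m(Y).
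\end{equation}

Let $\ell$ be the class of $\OO(-1)$ and $K:=K_0(\PP^{n+1})=\Z[\ell]/(1-\ell)^{n+2}$. We have $K_0(\PP^{n+1}\times Y)=K\otimes K_0(Y)$ and $\kappa(H)=1-\ell$. The conormal bundle of $Q$ has class $\ell^2$, so the Adams--Riemann--Roch formula gives
\begin{equation}\label{ARR}
\sum_a(1-\ell^2)^a\cdot\psi^2\kappa(p_a)=(1+\ell^2)\cdot in_*\psi^2\kappa(z).
\end{equation}
(We only need this modulo torsion, where it follows from the Grothendieck--Riemann--Roch theorem.)

Set $r:=[(n+1)/2]$. The ring
\[K/(1+\ell^2)=\Z[\sqrt{-1}]/(1-\sqrt{-1})^{n+2}\]
has characteristic $2^{r+1}$. Its unit has maximal additive order, hence generates a direct summand of the additive group. As $K$ is a free abelian group, there is an additive map $\lambda:K\to\Z$ with $\lambda(1)\equiv1\pmod{2^{r+1}}$ and $\lambda((1+\ell^2)K)\subset2^{r+1}\Z$. It satisfies $\lambda((1-\ell^2)^a)\equiv2^a\pmod{2^{r+1}}$. Applying $\lambda\otimes\mathrm{id}$ to \eqref{ARR}, we obtain
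\[\sum_a2^a\,\psi^2\kappa(p_a)=2^{r+1}\zeta(z),\]
where $\zeta(z)\in K_0(Y)\otimes\Lambda$ is a fixed integral linear combination of the $\psi^2\kappa(p_a)$ and of the coordinates of $in_*\psi^2\kappa(z)$. In particular, $\zeta$ is an operation.

The operation $\psi^2$ multiplies $[\ch]_m$ by $2^m$. In view of \eqref{rho}, we get
\[\rho_m(in_*z)=\frac{2^{r-j-m}}{m!}\cdot m!\,[\ch\zeta(z)]_m\qquad\text{in }CH_\Q^m(Y).\]
Now $m!\,[\ch]_m$ is integral, being the $m$th Newton polynomial in the Chern classes, and the hypothesis means that $r>j+m+v(m!)$.
\end{proof}

\section{Main theorem}

Now $F$ is any field of characteristic $\neq2$, with algebraic closure $\overline F$. Let $Y$ be a smooth $F$-variety, not necessarily quasi-projective. A bar denotes extension of scalars to $\overline F$. Let $Q$ be a smooth projective quadric over $F$ of dimension $n\geq1$. As in \cite{ARIC}, an element of $CH(\overline Y)$ is \emph{rational} if it comes from $CH(Y)$, and \emph{$F(Q)$-rational} if its image in $CH(Y_{\overline F(Q)})$ comes from $CH(Y_{F(Q)})$.

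The two notions agree for isotropic $Q$. We thus take $Q$ anisotropic, with first Witt index $i_1$. We write $h\in CH^1(Q)$ for the hyperplane section class, $l_k\in CH_k(\overline Q)$ for the class of a linear subspace of dimension $k$, and $pr$ for the projection $Q\times Y\to Y$. For $k<n/2$, the group $CH_k(\overline Q)$ is generated by $l_k$, and $h^{n-k}=2l_k$ \cite[\S68]{EKM}.

\begin{thm}\label{main}
\textit{Let $m\geq0$ and assume one of the following conditions:}

\medskip

\textit{1) $n>2m+6v(m!)=8m-6\alpha(m)$;}

\medskip

\textit{2) $i_1>1$ and $m\leq2[(n+1)/4]$.}

\medskip

\noindent\textit{Then every $F(Q)$-rational element of $CH^m(\overline Y)$ is rational.}
\end{thm}

Condition 1) holds whenever $n\geq8m-5$. The inequality in 2) holds whenever $m<n/2$, so this case contains \cite[Theorem 3.1]{ARIC} without its exponent $2$ element.

\begin{proof}
Let $\overline y\in CH^m(\overline Y)$ be $F(Q)$-rational. Since $CH^m(Q\times Y)$ surjects onto $CH^m(Y_{F(Q)})$, there is $x_0\in CH^m(Q\times Y)$ with $\overline y=pr_*(l_0\cdot\overline{x_0})$. Then $2\overline y=pr_*(h^n\cdot\overline{x_0})$ is rational, and it suffices to show that an odd multiple of $\overline y$ is rational.

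If $\overline y$ is rational over a finite purely inseparable extension of $F$, taking the norm shows that an odd multiple of $\overline y$ is rational over $F$. Such extensions do not change $i_1$, by Springer's theorem. We may therefore assume that $F$ is perfect.

We now let $Y$ vary. Let $N$ be the $\Lambda$-module of integral operations $A^m(Q\times Y)\to CH^m_\Q(Y)$. We denote an element of $N$ by its value on a variable element $x\in A^m(Q\times Y)$. Set
\[\nu:=pr_*(h^n\cdot\mu(x))\in N.\]

\begin{lemme}\label{reduction}
\textit{If $\nu\in2N$, then an odd multiple of $\overline y$ is rational.}
\end{lemme}

\begin{proof}
Choose an operation $\delta:A^m(Q\times Y)\to CH^m_\Lambda(Y)$ with $\nu=2\delta$ in $N$, and a finite extension $E/F$ which splits $Q$ completely. A smooth $E$-scheme $Y'$ is also a smooth $F$-scheme, and $Q\times_FY'=Q_E\times_EY'$. Thus
\[\Theta(x):=pr_*(l_0\cdot\mu(x))-\delta(x),\qquad x\in A^m(Q_E\times_EY'),\]
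is an operation on smooth $E$-schemes. Its values are torsion, because $h^n=2l_0$. Since $Q_E$ is cellular, $A^m(Q_E\times_EY')$ is naturally a finite product of groups $A^{d}(Y')$. Hence $\Theta=0$ by Lemma~\ref{torsion}.

Now choose $x\in A^m(Q\times Y)$ with $\mu(x)=x_0$ and pull it back to $Y'=Y_E$. We find that $\overline y$ is the image of $\delta(x)\in CH^m_\Lambda(Y)$ in $CH^m_\Lambda(\overline Y)$.
\end{proof}

It remains to prove that $\nu\in2N$. For condition 1), we need some algebra. Give the variable $g_k$ ($k\geq1$) the weight $2^k-1$. Let $B$ be the quotient of $\Lambda[g_1,g_2,\dots]$ by the monomials of weight $>2v(m!)$. For $k\geq0$, define elements of $B$ by
\[\tau:=1+g_1+g_2+\cdots,\qquad b_k:=1+g_1+\cdots+g_k,\qquad\beta_k:=b_k\,\tau^{2^k-1}.\]
Let $\mathcal R$ be the set of sequences $R=(r_1,r_2,\dots)$ with $\sum r_k2^k\leq m$.

\begin{lemme}\label{indep}
\textit{The elements $\beta^R$, for $R\in\mathcal R$, are linearly independent in $B/2B$.}
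\end{lemme}

\begin{proof}
We compute modulo $2$. For $k\geq1$, set $c_k:=\beta_k+\beta_{k-1}^2$. Then
\[c_k=\tau^{2^k-2}(b_k\tau+b_{k-1}^2)=\tau^{2^k-2}\bigl(g_k^2+b_k(g_{k+1}+g_{k+2}+\cdots)\bigr).\]
Hence $c_k$ equals $g_k^2$ plus terms of higher weight, and $c^R$ equals $\prod g_k^{2r_k}$ plus terms of higher weight. Let $R\in\mathcal R$ and $m':=\sum r_k2^k$. Since $\sum r_k\geq\alpha(m')$, this monomial has weight
\[2\Bigl(m'-\sum r_k\Bigr)\leq2v(m'!)\leq2v(m!),\]
so it is nonzero in $B/2B$. These monomials are distinct, hence the $c^R$ with $R\in\mathcal R$ are linearly independent. As $\beta_0=1$, they lie in the span of the $\beta^R$ with $R\in\mathcal R$. The lemma follows by counting dimensions.
\end{proof}

\begin{lemme}\label{case1}
\textit{Under condition 1), one has $\nu\in2N$.}
\end{lemme}

\begin{proof}
Write $p:=in_*x=\sum p_aH^a$. Then $p_a\in A^{m+1-a}(Y)$, and $\mu(p_1)=\nu$ by the projection formula. Set $g(t):=t+\sum_{k\geq1}g_kt^{2^k}\in B[t]$. We extend $\rho_m$ by $B$-linearity and compute $\rho_m(L_g(p))$ in $(N/2N)\otimes B$ in two ways.

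By \eqref{RR}, the coefficient in $L_g(p)$ of a monomial of weight $j$ is $in_*z$, where $z\in A^{m+j}(Q\times Y)$ depends naturally on $x$. Since $j\leq2v(m!)$, condition 1) allows us to apply Proposition~\ref{adams}. Thus $\rho_m(L_g(p))=0$.

On the other hand, $L_g(p)=\sum L_g(p_a)\,g(H)^a$. By \eqref{comp},
\[\rho_m(L_g(p))=\sum_a\tau_a\,[S_{g\circ e}(p_a)]_m,\]
where $\tau_a\in B$ is the sum of the coefficients of $g(t)^a$ in degrees $\leq n+1$. The polynomial $g(t)^a$ has degree at most $a+2v(m!)$, so $\tau_a=\tau^a$ for $a\leq m+1$. By \eqref{e}, we have $g(e(t))\equiv\sum_{k\geq0}b_kt^{2^k}\pmod2$. Consequently
\[[S_{g\circ e}(p_a)]_m=\sum_{|R|=a-1}b^R\,s_R(p_a)\qquad\text{in }(N/2N)\otimes B.\]
Here $p_a$ has degree $m-|R|$. By Lemma~\ref{half}, $s_R(p_a)\in2N$ unless $\sum r_k\leq m-|R|$, that is, unless $R\in\mathcal R$. In that case $a\leq m+1$ and $\tau^ab^R=\tau\beta^R$. We conclude that
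\[0=\tau\sum_{R\in\mathcal R}\beta^R\,s_R(p_{|R|+1})\qquad\text{in }(N/2N)\otimes B.\]
Since $\tau$ is invertible, Lemma~\ref{indep} shows that each $s_R(p_{|R|+1})$ lies in $2N$. For $R=0$, this element is $\nu$.
\end{proof}

For condition 2), we follow Vishik and Fino: we compose with the $1$-primordial cycle and push forward from subquadrics, as in \cite[Lemmas 3.5 and 3.7]{ARIC}. What has to be checked is that every division by $2$ takes place in $N$.

\begin{lemme}\label{case2}
\textit{Under condition 2), one has $\nu\in2N$.}
\end{lemme}

\begin{proof}
Since $i_1>1$, by \cite[Proposition 83.2]{EKM} (see \cite[(3.3)]{ARIC}) there is an element of $CH^n(Q\times Q)$ which, over $\overline F$ and modulo $2$, has the form
\begin{equation}\label{prim}
\sum_{j\text{ even}}\varepsilon_j\,(h^j\times l_j+l_{j+i_1-1}\times h^{j+i_1-1}),\qquad\varepsilon_0=1.
\end{equation}
Lift it to $\gamma\in A^n(Q\times Q)$, and let $z:=x\circ\gamma\in A^m(Q\times Y)$ be the composite correspondence. For $0\leq k\leq n$, set
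\[\sigma_k:=pr_*(h^{n-k}\cdot s^k(z))\in N.\]
By Lemma~\ref{half}, $\sigma_k\in2N$ for $k>m$.

Let $S:=S_{t+t^2}=\sum s^k$. By \eqref{RR}, $S(z)=(S(x)\cdot c(-T_Q))\circ S(\gamma)$. Therefore
\[\sigma_k=\sum_{i=0}^kpr_*\bigl(a_{i,k}\cdot[S(x)\cdot c(-T_Q)]_{m+k-i}\bigr),\]
where $a_{i,k}:=s^i(\gamma)_*(h^{n-k})$ is a cycle of dimension $k-i$ on $Q$. Only the class of $a_{i,k}$ in $CH_\Q(Q)$ matters, and it can be computed over $\overline F$. Since $\varepsilon_0=1$, we have $a_{0,0}\in\Lambda^\times h^n$. Hence $\sigma_0\equiv\nu\pmod{2N}$.

Let $k\leq m$ be odd. Then $k\leq2[(n+1)/4]-1<n/2$, so $\overline{a_{i,k}}=2\,\overline{s^i(\gamma)}_*(l_k)$. Modulo $2$, the cycle $\overline{s^i(\gamma)}$ is the $i$th Steenrod operation applied to \eqref{prim}. For even $j$, the polynomial $h^j(1+h)^j$ involves only even powers of $h$ modulo $2$. So $\overline{s^i(\gamma)}$ is, modulo $2$, a sum of external products whose first factor is an even power of $h$ or has dimension $\leq n/2$. The product of such a factor with $l_k$ has degree $0$. It follows that $\overline{a_{i,k}}$ is a multiple of $4l_{k-i}=2h^{n-k+i}$. Hence $\sigma_k\in2N$ for all odd $k$.

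For $0\leq d\leq n$, set $w_d:=pr_*(H^{n-d}\cdot z)\in A^{m-d}(Y)$. Since $c(-T_Q)=(1+2h)(1+h)^{-n-2}$, formula \eqref{RR} gives
\[s^d(w_d)\equiv\sum_{k=0}^d\binom{-d-2}{d-k}\sigma_k\pmod{2N}.\]
Put $t=u+u^2$ in $\F_2[[u]]=\F_2[[t]]$. As $dt=du$, the coefficient of $t^{d+1}$ in $u^{k+1}$ is the residue of $u^{k+1}(u+u^2)^{-d-2}du$, namely $\binom{-d-2}{d-k}$. Thus, with coefficients in $N/2N$,
\[\sum_{k=0}^n\sigma_k\,u^{k+1}\equiv\sum_{d=0}^ns^d(w_d)\,(u+u^2)^{d+1}\pmod{u^{n+2}}.\]
By Lemma~\ref{half}, $s^d(w_d)\in2N$ for $d>m/2$. So both sides have degree at most $m+2$. Condition 2) implies $m+2\leq n+1$, hence the two sides are equal. If they were nonzero, the left one would have odd degree and the right one even degree. Therefore they vanish, and $\sigma_0\in2N$.
\end{proof}

Theorem~\ref{main} follows from Lemmas~\ref{reduction}, \ref{case1} and \ref{case2}.
\end{proof}

\section{Limits of main theorem}

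The following result shows that the hypothesis $i_1>1$ cannot simply be dropped from \cite[Theorem 3.1]{ARIC}. It also shows that the bound in Theorem~\ref{main}~1) is asymptotically within a factor $2$ of the optimal one.

\begin{thm}\label{lower}
\textit{For every $m\geq1$, there exist a field $F$ of characteristic $0$, a smooth projective quadric $Q$ over $F$ of dimension $n>4m-10\sqrt m$, and a Severi--Brauer variety $Y$ over $F$, such that some $F(Q)$-rational element of $CH^m(\overline Y)\simeq\Z$ is not rational. For even $m$, there is also such an example with $m<[n/2]$.}
\end{thm}

\begin{proof}
Let $D$ be a division algebra over a field $F_0$ of characteristic $0$ which is a tensor product of $2m$ quaternion algebras. Let $Y$ be its Severi--Brauer variety and $\eta\in CH^1(\overline Y)$ the hyperplane class. The class $2\eta$ is rational. Hence, over any extension of $F_0$, the rational elements of $CH^m(\overline Y)=\Z\eta^m$ are the multiples of $2^a\eta^m$ for some $a\leq m$.

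\begin{lemme}\label{start}
\textit{Over $F_0$, one has $a=m$.}
\end{lemme}

\begin{proof}
We work in $\Q[\eta]/(\eta^{m+1})$ and set $u:=\exp(2\eta)-1$. By \cite[\S8, Theorem 4.1]{Qu}, the image of $K_0(Y)$ under $\ch$ is spanned by elements of the form $(1+u)^j$ and $4^m(1+u)^{j+1/2}$, with $j\in\Z$. Since $4^i\binom{1/2}i\in\Z$ for all $i$, this image is contained in $\bigoplus_{i\leq m}\Z u^i$. It contains every rational class of codimension $m$, and $u^m=2^m\eta^m$.
\end{proof}

To produce rational cycles, we push forward from an orthogonal Grassmannian in a Morava $K$-theory and then return to Chow groups. The idea of passing from Morava $K$-theories to Chow groups comes from Petrov--Semenov \cite{PS} and Sechin \cite{Se}.

\begin{prop}\label{morava}
\textit{Let $E/F_0$ be an extension over which $D$ is Brauer equivalent to the even Clifford algebra of a quadratic form $\varphi$ of dimension $2r+1\geq3$. Then, over $E$, one has
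\[a\leq\frac r2+\frac34\sqrt r+\alpha(m).\]}
\end{prop}

\begin{proof}
Let $q$ be the smallest power of $2$ with $q-1>\sqrt r$, and set $s:=q/2-1$. Then $1\leq s\leq\sqrt r$. Let $\oo$ be the ring of integers of the completed algebraic closure $\mathbb C_2$ of $\Q_2$. In this proof, congruences are taken modulo the maximal ideal of $\oo$. Fix $\pi\in\oo$ with $\pi^{q-1}=2$.

The series $\lambda(T):=\sum_{j\geq0}T^{q^j}/2^j$ is the logarithm of a Lubin--Tate formal group for the unramified extension of $\Q_2$ with residue field $\F_q$. By \cite[\S3, Lemma 3.4]{ST}, there is a period $\chi\in\oo$ such that
\begin{equation}\label{period}
\Phi(T):=\exp(\chi\lambda(T))\in\oo[[T]]\qquad\text{and}\qquad v(\chi)=1-\frac1{q-1}.
\end{equation}
In particular $v(\pi\chi)=1$. Let $\varepsilon$ be the inverse of $\lambda$ for composition. The series $\lambda(\pi T)/\pi$ has coefficients in $\oo$ and is congruent to $T+T^q$. Hence its inverse $\varepsilon'(t):=\varepsilon(\pi t)/\pi$ has coefficients in $\oo$ too.

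\medskip

\emph{Construction of rational cycles.} We use the algebraic cobordism $\Omega^*$ of \cite{LM}, which carries the same operations $S_\gamma$ as $A^*$. The $\mathbb L$-module $\Omega^*(Y_E)$ is generated by elements of degree $d\geq0$ \cite[Theorem 4.4.7]{LM}. For such an element $w$, formula \eqref{scale} gives $\pi^m[S_\varepsilon(w)]_m=\pi^d[S_{\varepsilon'}(w)]_m$. Moreover $S_\varepsilon(\mathbb L)\subset\oo$, since $S_\varepsilon$ classifies the above formal group law. It follows that, in $CH^m(\overline Y)\otimes\mathbb C_2$,
\begin{equation}\label{trace}
\pi^m[S_\varepsilon(w)]_m\in2^a\oo\,\eta^m\qquad\text{for all }w\in\Omega^*(Y_E)\otimes\oo.
\end{equation}

Let $X$ be the variety of $r$-dimensional totally isotropic subspaces of $\varphi$. Let $t_1,\dots,t_r$ be the Chern roots of the dual $U^\vee$ of its tautological bundle. The class $\omega:=\frac12\sum t_i$ generates $\operatorname{Pic}(\overline X)$, and the obstruction to its rationality is the Brauer class of $C_0(\varphi)$, see \cite{MT}. So there is a line bundle $L$ on $X\times Y_E$ whose geometric class is $\eta-\omega$.

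Let $C_j$ be the $j$th elementary symmetric function of $\varepsilon(t_1),\dots,\varepsilon(t_r)$. It is the image under $S_\varepsilon$ of the $j$th cobordism Chern class of $U^\vee$. For a polynomial $C$ in the $C_j$ with coefficients in $\oo$, set
\[J(C):=\deg_X\bigl(C\cdot\exp(-\chi\omega)\cdot\td_\varepsilon(T_X)\bigr).\]
Multiply the corresponding polynomial in the cobordism Chern classes by $\Phi(c_1(L))$, and let $w$ be the push-forward of this product to $Y_E$. By \eqref{RR}, $S_\varepsilon(w)=J(C)\exp(\chi\eta)$. Since $v((\pi\chi)^m/m!)=\alpha(m)$, we deduce from \eqref{trace} that
\begin{equation}\label{abound}
a\leq v(J(C))+\alpha(m).
\end{equation}
It remains to choose $C$.

\medskip

\emph{Passage to the Lagrangian Grassmannian.} Let $X'$ be the Lagrangian Grassmannian of a symplectic space of dimension $2r$. Its Chow ring is generated by the elementary symmetric functions $c_1,\dots,c_r$ of the Chern roots $t_i$ of its dual tautological bundle, with the relations $\prod(1-t_i^2)=1$. The products $c_I:=\prod_{j\in I}c_j$, for $I\subset\{1,\dots,r\}$, form a basis, and $c_j^2$ is divisible by $2$. The ring $CH_\Q(\overline X)$ has the same presentation over $\Q$ (see \cite[\S6]{Pr} for these facts). We identify it with $CH_\Q(X')$.

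The Chern roots of $T_X$ are the $t_i+t_j$ ($i<j$) and the $t_i$. Those of $T_{X'}$ are the $t_i+t_j$ ($i<j$) and the $2t_i$. Both varieties have Euler characteristic $2^r$, so $\deg_X=2^r\deg_{X'}$. The relations also give $\prod\cosh(\chi t_i/2)=1$, whence $\exp(\chi\omega)=\prod\frac12(1+\exp(\chi t_i))$. Therefore
\[J(C)=2^r\deg_{X'}\bigl(C\cdot\Gamma\cdot\td_\varepsilon(T_{X'})\bigr),\]
where
\[\Gamma:=\prod_{i=1}^rG(t_i),\qquad G(t):=\frac{\varepsilon(2t)}{2\varepsilon(t)}\cdot\frac2{1+\exp(\chi t)}.\]

The product $C_I:=\prod_{j\in I}C_j$ equals $c_I$ plus terms of codimension greater than $\|I\|:=\sum_{j\in I}j$. So we can write $\Gamma=\sum a_IC_I$ with $a_I\in\mathbb C_2$. The numbers $\deg_{X'}(C_IC_{I'}\td_\varepsilon(T_{X'}))$ belong to $S_\varepsilon(\mathbb L)\subset\oo$. They vanish if $\|I\|+\|I'\|>\dim X'$, and they equal $\deg_{X'}(c_Ic_{I'})$ if $\|I\|+\|I'\|=\dim X'$. By Poincar\'e duality on $X'$, they form an invertible matrix over $\oo$. Hence, for each $I$, one can choose $C$ so that $J(C)=2^ra_I$.

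\medskip

\emph{A large coefficient of $\Gamma$.} Set $T:=\varepsilon'(t)$, so that $\oo[[t]]=\oo[[T]]$ and $t\equiv T+T^q$. Let $u$ be the unit $\pi\chi/2$, and set
\[\theta:=\frac{\exp(2ut)-1}2=\frac{\Phi(\pi T)-1}2.\]
By \eqref{e}, $\theta$ lies in $\oo[[t]]$ and $\theta\equiv\sum_{i\geq0}(ut)^{2^i}$. Thus
\[\theta(1+\theta)\equiv ut\equiv uT(1+T^{q-1}).\]
By \eqref{period}, the coefficients of $\theta$ as a series in $T$ tend to $0$. So $\theta$ is congruent to a polynomial in $T$, necessarily of degree $q/2$. Now $G(\pi t)\in\oo[[T]]$, and
\[G(\pi t)=\frac{\varepsilon'(2t)}{2T(1+\theta)}\equiv\frac t{T(1+\theta)}\equiv\frac\theta{uT}.\]
The last expression reduces to a polynomial of degree $s$ with constant term $1$ which divides $1+T^{q-1}$. Hence $G(\pi t)\equiv\prod_{j=1}^s(1+x_jT)$ with distinct nonzero $x_j\in\overline{\F}_2$.

Let $C'_j$ and $C'_I$ be defined like $C_j$ and $C_I$, with $\varepsilon'$ in place of $\varepsilon$. The $C'_I$ form a basis of $CH(X')\otimes\oo$. Apply to $\Gamma$ the ring automorphism which multiplies the codimension $j$ part by $\pi^j$. We obtain, in $CH(X')\otimes\oo$,
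\[\sum_Ia_I\pi^{\|I\|}C'_I=\prod_{i=1}^rG(\pi t_i)\equiv\prod_{j=1}^s\bigl(1+x_jC'_1+\cdots+x_j^rC'_r\bigr).\]
Since $c_j^2\equiv0$ for all $j\geq1$, we also have $(C'_j)^2\equiv0$. Take $I=\{r-s+1,\dots,r\}$. The coefficient of $C'_I$ on the right is the permanent of the matrix $(x_j^i)_{i\in I,\,1\leq j\leq s}$. In characteristic $2$ this is its determinant, which is nonzero by Vandermonde's formula. Hence $a_I\pi^{\|I\|}$ is a unit. For the corresponding $C$, as $q-1=2s+1$, we get
\[v(J(C))=r-\frac{sr-s(s-1)/2}{2s+1}=\frac r2+\frac{r+s(s-1)}{2(2s+1)}\leq\frac r2+\frac{\sqrt r}2+\frac{\sqrt r}4.\]
Together with \eqref{abound}, this proves the proposition.
\end{proof}

We return to Theorem~\ref{lower}. Being a product of $2m$ quaternion algebras, $D$ is Brauer equivalent to $C_0(\varphi_0)$ for a form $\varphi_0$ of dimension $4m+1$. Inductively, let $Q_i$ be the quadric of $\varphi_i$, set $F_{i+1}:=F_i(Q_i)$, and let $\varphi_{i+1}$ be the complement of a hyperbolic plane in $(\varphi_i)_{F_{i+1}}$. The algebra $C_0(\varphi_i)$ remains Brauer equivalent to $D_{F_i}$. Stop when the dimension reaches $2r+1$, where
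\[r:=\max\bigl(0,[2m-\tfrac92\sqrt m]\bigr).\]
Over the last field one has $a<m$. Indeed, if $r=0$ then $D$ is split. If $r\geq1$, this follows from Proposition~\ref{morava}, because $r\leq2m$, $\alpha(m)\leq\sqrt{4m/3}$ and $\frac34\sqrt2+\sqrt{4/3}<\frac94$. By Lemma~\ref{start}, there is an index $i$ such that $2^{m-1}\eta^m$ is rational over $F_i(Q_i)$ but not over $F_i$. Finally, $\dim Q_i\geq2r+1>4m-10\sqrt m$.

For even $m$, start instead from a form of dimension $4m+2$ with trivial discriminant and Clifford invariant $[D]$, and stop at dimension $2m+2$. Over the last field, the index of $D$ divides $2^m$, so the bundle $\OO(1)^{\oplus2^m}$ descends to $Y$. Its $m$th Chern class is $\binom{2^m}m\eta^m$, whence $a\leq m-v(m)<m$. All the quadrics in this tower have dimension at least $2m+2$, and we conclude as before.
\end{proof}

\begin{rem}
The difference between the constants $4$ and $8$ is related to torsion in lower codimension. Suppose that $CH^j(Y)$ has no $2$-torsion for $j<m$ and that $n>4m-2\alpha(m)$. Then every $F(Q)$-rational element of $CH^m(\overline Y)$ is the sum of a rational element and a torsion element.

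Indeed, take $F$ perfect and keep the notation of Lemma~\ref{case1}, with $Y$ and $x$ fixed. For $0\leq j\leq m$, apply Proposition~\ref{adams} to $x$ with $m-j$ in place of $m$. It shows that $\sum_{a>j}[S_e(p_a)]_{m-j}$ is divisible by $2$ up to torsion. Modulo $2$, the class $S_e(p_a)$ depends only on $\mu(p_a)$ modulo $2$, by the proof of Lemma~\ref{half}. By descending induction, $\mu(p_{j+1})$ is divisible by $2$ for $j>0$. Then $\mu(p_1)$, whose image over $\overline F$ is $2\overline y$, is divisible by $2$ up to torsion.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, On Chern characters and the structure of the unitary group, \textit{Proc. Cambridge Philos. Soc.} 57 (1961), 189--199.

\bibitem{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \textit{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.

\bibitem{ARIC} R.~Fino, Around rationality of integral cycles, \textit{J. Pure Appl. Algebra} 217 (2013), 1702--1710. Numbering as in arXiv:1203.2478.

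\bibitem{Ha} O.~Haution, Integrality of the Chern character in small codimensions, \textit{Adv. Math.} 231 (2012), 855--878.

\bibitem{Ho} M.~Hoyois, From algebraic cobordism to motivic cohomology, \textit{J. Reine Angew. Math.} 702 (2015), 173--226.

\bibitem{ILO} L.~Illusie, Y.~Laszlo, F.~Orgogozo (eds.), \textit{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364, 2014.

\bibitem{Ka90} N.~Karpenko, Algebro-geometric invariants of quadratic forms, \textit{Algebra i Analiz} 2 (1990), 141--162.

\bibitem{Ka95} N.~Karpenko, Chow groups of quadrics and index reduction formula, \textit{Nova J. Algebra Geom.} 3 (1995), 357--379.

\bibitem{KM} N.~Karpenko, A.~Merkurjev, On standard norm varieties, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 46 (2013), no.~1.

\bibitem{Kr} D.~Kraines, On excess in the Milnor basis, \textit{Bull. London Math. Soc.} 3 (1971), 363--365.

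\bibitem{LM} M.~Levine, F.~Morel, \textit{Algebraic cobordism}, Springer Monographs in Mathematics, 2007.

\bibitem{MT} A.~Merkurjev, J.-P. Tignol, The multipliers of similitudes and the Brauer group of homogeneous varieties, \textit{J. Reine Angew. Math.} 461 (1995), 13--47.

\bibitem{Pa04} I.~Panin, Riemann--Roch theorems for oriented cohomology, in \textit{Axiomatic, enriched and motivic homotopy theory}, Kluwer, 2004, 261--333.

\bibitem{Pa09} I.~Panin, Oriented cohomology theories of algebraic varieties II, \textit{Homology Homotopy Appl.} 11 (2009), 349--405.

\bibitem{PPR} I.~Panin, K.~Pimenov, O.~R\"ondigs, A universality theorem for Voevodsky's algebraic cobordism spectrum, \textit{Homology Homotopy Appl.} 10 (2008), 211--226.

\bibitem{PS} V.~Petrov, N.~Semenov, Morava $K$-theory of twisted flag varieties, arXiv:1406.3141.

\bibitem{Pr} P.~Pragacz, Algebro-geometric applications of Schur $S$- and $Q$-polynomials, in \textit{Topics in invariant theory}, Lecture Notes in Math. 1478, 1991, 130--191.

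\bibitem{Qu} D.~Quillen, Higher algebraic $K$-theory I, in Lecture Notes in Math. 341, 1973, 85--147.

\bibitem{ST} P.~Schneider, J.~Teitelbaum, $p$-adic Fourier theory, \textit{Doc. Math.} 6 (2001), 447--481.

\bibitem{Se} P.~Sechin, Chern classes from algebraic Morava $K$-theories to Chow groups, \textit{Int. Math. Res. Not.} (2018), 4675--4721.

\bibitem{GPQ} A.~Vishik, Generic points of quadrics and Chow groups, \textit{Manuscripta Math.} 122 (2007), 365--374.

\bibitem{SO} A.~Vishik, Symmetric operations in algebraic cobordism, \textit{Adv. Math.} 213 (2007), 489--552.

\bibitem{RIC} A.~Vishik, Rationality of integral cycles, \textit{Doc. Math.}, Extra Volume: Andrei A. Suslin's Sixtieth Birthday (2010), 661--670.

\bibitem{SUO} A.~Vishik, Stable and unstable operations in algebraic cobordism, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 52 (2019), 561--630.

\bibitem{Vo} V.~Voevodsky, Reduced power operations in motivic cohomology, \textit{Publ. Math. IH\'ES} 98 (2003), 1--57.

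\end{thebibliography}
\end{document}
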